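\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The curves that carry Clark measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
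Bickel, Cima and Sola showed that a Clark measure of a degree $(n,1)$ rational inner function consists of a weighted curve and finitely many lines. We extend their formula to the codimension one part of the Clark measures of every holomorphic function from the polydisk to the disk. On the bidisk, we then determine exactly which sets occur in it: up to zero length, they are the countable unions of coordinate circles and of subsets of decreasing $C^1$ graphs on which $\int_0|g(\xi+\eta)+g(\xi-\eta)-2g(\xi)|\,\eta^{-2}d\eta$ converges. In particular, some decreasing $C^1$ curves are null for every Clark measure, and we find the critical logarithmic modulus of continuity. In three or more variables, the same condition is necessary but no longer sufficient.
\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the unit disk and $\T$ its boundary. The Clark measures $\{\sigma_\alpha\}_{\alpha\in\T}$ of a holomorphic function $\psi\colon\D\to\D$ are the positive measures on $\T$ with Poisson integrals $(1-|\psi|^2)/|\alpha-\psi|^2$. Their point masses are completely understood. The measure $\sigma_\alpha$ has an atom at $\zeta$ exactly when $\psi$ has boundary value $\alpha$ and a finite angular derivative there, and the mass is $1/|\psi'(\zeta)|$; see \cite[Theorem 9.2.1]{CMR}. Every countable set occurs as the set of atoms for some inner function. On the polydisk, where Clark measures were introduced by Doubtsov \cite{D19}, the role of atoms is played by hypersurfaces. In this paper we compute the mass that a Clark measure places on a hypersurface, and on the bidisk we identify the sets that can receive such mass.

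\subsection{Notation and Setup}
Let $d\ge2$, let $\phi\colon\D^d\to\D$ be holomorphic and let $\alpha\in\T$. The \emph{Clark measure} $\sigma_\alpha$ is the positive measure on $\T^d$ with
\[
\frac{1-|\phi(z)|^2}{|\alpha-\phi(z)|^2}=\int_{\T^d}\prod_{j=1}^d\frac{1-|z_j|^2}{|\zeta_j-z_j|^2}\,d\sigma_\alpha(\zeta),\qquad z\in\D^d.
\]
Call $k\in\Z^d$ \emph{mixed} if it has both a positive and a negative entry, and call a real measure \emph{pluriharmonic} if its mixed Fourier coefficients vanish. For each $\alpha$, the measures $\sigma_\alpha$ range over all nonzero positive pluriharmonic measures as $\phi$ varies, and $\phi$ is inner exactly when $\sigma_\alpha$ is singular; see \cite[Chapter 2]{Rudin} and \cite[Section 2.1]{ABBCS}. We write $m$ and $m_d$ for normalized Lebesgue measure on $\T$ and $\T^d$, and $\Hs^{d-1}$ for Hausdorff measure. We also set $\one=(1,\dots,1)$ and $\e(w)=(e^{iw_1},\dots,e^{iw_d})$. The \emph{spectrum} of a distribution is the support of its Fourier transform.

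For rational inner functions (RIFs), the measures $\sigma_\alpha$ are known explicitly. Bickel, Cima and Sola \cite[Theorem 1.2]{BCS} treated degree $(n,1)$, where $\sigma_\alpha$ is a weighted analytic curve together with multiples of Lebesgue measure on finitely many lines. Their description was extended to all bidegrees in \cite{ABBCS}. Calzi \cite[Theorem 2.3]{Calzi} then proved that, for any RIF on a bounded symmetric domain, $\sigma_\alpha$ is a constant multiple of $|\nabla\phi|^{-1}$ times surface measure on the level set. Beyond the rational case, Jacobsson \cite{Jac} obtained formulas for $\psi(z_1\cdots z_d)$ and for certain products $\psi_1(z_1)\psi_2(z_2)$.

Less is known about which sets can carry mass. Luger and Nedic \cite{LN} showed that a positive pluriharmonic measure restricts to a multiple of Lebesgue measure on each coordinate hyperplane; see also \cite{NS}. Bergqvist \cite{Berg} showed that strictly increasing graphs in $\T^2$ are null for all pluriharmonic measures, and observed that real analytic decreasing graphs are not. For rectifiability results on measures with restricted spectrum, see \cite{AW}.

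\subsection{Overview of Results}
Our statements involve the following objects.

\begin{definition}\label{def:1}
Fix $\phi$ and $\alpha$ as above.
\begin{itemize}
\item $E_\alpha=E_\alpha(\phi)$ is the set of $\zeta\in\T^d$ with $\sup_{0<r<1}|\alpha-\phi(r\zeta)|/(1-r)<\infty$. At a point of $\T^d$, $\nabla\phi$ denotes the non-tangential limit of the gradient.
\item A \emph{decreasing graph} is a set $\Gamma_g=\{\e(\xi,g(\xi)):\xi\in U\}$, where $U$ is an open subset of a cube of side $2\pi$ in $\R^{d-1}$ and $g\in C^1(U)$ is real with $\partial_jg<0$ for all $j$. For $F\subseteq U$, $\Gamma_g(F)$ is the part of $\Gamma_g$ over $F$.
\item Write $\Delta^2_\eta g(\xi)=g(\xi+\eta)+g(\xi-\eta)-2g(\xi)$. Then $\xi$ is a \emph{Dini point} of $g$ if
\begin{equation}\label{eq:dini}
\int_{|\eta|<\epsilon}\frac{|\Delta^2_\eta g(\xi)|}{|\eta|^{d}}\,d\eta<\infty\quad\text{for some }\epsilon>0.
\end{equation}
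A \emph{Dini set} is a set $\Gamma_g(F)$, where $F$ is a Borel set of Dini points of $g$.
\end{itemize}
\end{definition}

Section \ref{sec:formula} removes the hypothesis that $\phi$ be rational, or even inner, from the formulas above.

\begin{theorem}\label{thm:formula}
Let $\phi\colon\D^d\to\D$ be holomorphic and $\alpha\in\T$. Then $E_\alpha$ is a Borel set covered by countably many Lipschitz hypersurfaces. At $\Hs^{d-1}$-a.e.\ point of $E_\alpha$, the gradient $\nabla\phi$ exists and $(|\partial_1\phi|,\dots,|\partial_d\phi|)$ is a nonzero normal to $E_\alpha$ in angular coordinates. Moreover,
\begin{equation}\label{eq:formula}
\sigma_\alpha=\frac{1}{(2\pi)^{d-1}|\nabla\phi|}\,\Hs^{d-1}|_{E_\alpha}+\sigma_\alpha^c,
\end{equation}
where $\sigma^c_\alpha$ is a positive measure vanishing on every Borel set of $\sigma$-finite $\Hs^{d-1}$ measure.
\end{theorem}

We call the first term in \eqref{eq:formula} the \emph{rectifiable part} of $\sigma_\alpha$. The second term is the counterpart of the continuous part of a measure on $\T$. It vanishes for RIFs, and so \eqref{eq:formula} contains the formulas of \cite{BCS,ABBCS} and the polydisk case of \cite{Calzi}.

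Our main result, proved in Section \ref{sec:sets}, lists all sets that occur in \eqref{eq:formula} on the bidisk. A \emph{coordinate circle} is a set $\{\tau\}\times\T$ or $\T\times\{\tau\}$.

\begin{theorem}\label{thm:main}
Let $E\subseteq\T^2$ be a Borel set and $\alpha\in\T$. The following are equivalent, with equalities understood up to $\Hs^1$-null sets.
\begin{itemize}
\item[i.] $E=E_\alpha(\phi)$ for some inner function $\phi$ on $\D^2$.
\item[ii.] $E=E_\alpha(\phi)$ for some holomorphic $\phi\colon\D^2\to\D$.
\item[iii.] $E$ is a countable union of coordinate circles and Dini sets.
\end{itemize}
\end{theorem}

Thus the division into lines and curves found in \cite{BCS} persists for every inner function, with analyticity of the curves replaced by \eqref{eq:dini}. This is an $L^1$ condition. Its $L^2$ analogue, the convergence of $\int_{|\eta|<\epsilon}|\Delta^2_\eta g(\xi)|^2|\eta|^{-3}d\eta$, holds a.e.\ for every Lipschitz function of one variable. Condition \eqref{eq:dini}, by contrast, is a real restriction. Say that a measure \emph{charges} a set if it gives the set positive mass.

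\begin{corollary}\label{cor:log}
A decreasing graph $\Gamma_g\subset\T^2$ is charged by some Clark measure if and only if the Dini points of $g$ have positive measure. This holds whenever $g'$ has modulus of continuity $O((\log\frac1t)^{-a})$ with $a>1/2$. It can fail when $a=1/2$.
\end{corollary}

Our last theorem covers all dimensions. It identifies the possible weights on a mildly smooth hypersurface, and it shows that the criterion of Theorem \ref{thm:main} is special to the bidisk. Recall that a function is \emph{Dini continuous} if its modulus of continuity $\varpi$ satisfies $\int_0^1\varpi(t)\,dt/t<\infty$.

\begin{theorem}\label{thm:higher}
Let $d\ge2$.
\begin{itemize}
\item[i.] For every $\phi$, $\alpha$ and decreasing graph $\Gamma_g$, almost every $\xi$ with $\e(\xi,g(\xi))\in E_\alpha$ is a Dini point of $g$.
\item[ii.] Let $\nabla g$ be Dini continuous and let $K\subset\Gamma_g$ be compact. A measure $w\,\Hs^{d-1}|_K$ is the rectifiable part of a Clark measure of an inner function if and only if $w$ agrees a.e.\ with an upper semicontinuous function $K\to[0,\infty)$.
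\item[iii.] If $d\ge3$, there is a Dini set of positive $\Hs^{d-1}$ measure that no Clark measure charges.
\end{itemize}
\end{theorem}

Part (i) is Proposition \ref{prop:nec}, part (ii) is proved in Section \ref{sec:apps}, and part (iii) is Example \ref{ex:higher}. We do not know an exact criterion when $d\ge3$.

Several of our tools are borrowed. The passage from slices to surface measure in Section \ref{sec:formula} is Calzi's argument for RIFs, and Lemma \ref{lem:torus} uses Rudin's construction of singular pluriharmonic measures \cite[Theorem 2.4.2]{Rudin}. Our treatment of second differences follows the Marcinkiewicz integral and desymmetrization techniques described in \cite[Chapters I and VIII]{Stein}.

\section{Clark measures for general functions}\label{sec:formula}

\subsection{Half-plane Preliminaries}
Let $\Pi$ be the upper half-plane, and define $G\colon\Pi^d\to\Pi$ by
\[
G(w)=2i\,\frac{\alpha-\phi(\e(w))}{\alpha+\phi(\e(w))}.
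\]
As $y\searrow0$, the measures $\pi^{-1}\Im G(x+iy\one)\,dx$ converge weakly to a periodic measure $\mu$ on $\R^d$. It is a multiple of the lift of $\sigma_{-\alpha}$, so $\mu=\sum_k\hat\mu(k)e^{ik\cdot x}$ with $\hat\mu(k)=0$ for mixed $k$. For fixed $x\in\R^d$, the measures $\pi^{-1}\Im G(x+(t+iy)\one)\,dt$ converge to a periodic measure $\rho_x$ on $\R$, whose mass per period does not depend on $x$. The Poisson formula and Fubini's theorem give, for Borel $f\ge0$,
\begin{equation}\label{eq:slice}
\frac{\Im G(x+iy\one)}{y}=\int_\R\frac{d\rho_x(t)}{t^2+y^2},\qquad
\int f\,d\mu=\sqrt d\int_{\one^\perp}\int_\R f(x+t\one)\,d\rho_x(t)\,d\Hs^{d-1}(x).
\end{equation}

Let $X=\{x\in\R^d:\e(x)\in E_\alpha\}$. By the Julia--Carath\'eodory theorem, $x\in X$ exactly when the slice $\lambda\mapsto\phi(\lambda\e(x))$ has boundary value $\alpha$ and a finite angular derivative at $1$. Let $J(x)>0$ be the modulus of this derivative. Then $G(x+\lambda\one)/\lambda\to J(x)$ as $\lambda\to0$ non-tangentially in $\Pi$, and hence
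\begin{equation}\label{eq:rep}
J(x)=\int_\R\frac{d\rho_x(t)}{t^2},\qquad G(x+\lambda\one)=\lambda\int_\R\frac{d\rho_x(t)}{t(t-\lambda)}.
\end{equation}
Set $u_y(x)=\Re G(x+iy\one)$. For $x\in X$, \eqref{eq:rep} gives $|G(x+iy\one)|\le J(x)y$ and
\begin{equation}\label{eq:real}
|u_y(x)|\le\int_\R\frac{y^2\,d\rho_x(t)}{|t|(t^2+y^2)},\qquad\int_0^\infty|u_y(x)|\,\frac{dy}{y^2}\le\frac\pi2J(x).
\end{equation}
In particular, the set
\[
X_M:=\{x\in X:J(x)\le M\}=\{x:|G(x+iy\one)|\le My\text{ for all }y>0\}
\]
is closed. Harnack's inequality and the Schwarz--Pick inequality $|\partial_jG(w)|\le\Im G(w)/\Im w_j$ show that
\begin{equation}\label{eq:harnack}
|\nabla G(x'+iy\one)|+\frac{\Im G(x'+iy\one)}{y}\le C_AM\qquad\text{if }x\in X_M,\ |x'-x|\le Ay.
\end{equation}

Finer estimates will be expressed through
\[
\M(x,y)=\int_{\R^d}\frac{d\mu(x')}{(y+|x-x'|)^{d+2}}.
\]
Note that $\M(x,y)\approx\M(x',y)$ when $|x-x'|\lesssim y$.

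\begin{lemma}\label{lem:M}
For $x\in\R^d$ and $0<s\le y$,
\begin{itemize}
\item[i.] $|\nabla^2G(x+iy\one)|\lesssim\M(x,y)$;
\item[ii.] $\rho_x([-y,y])\lesssim y^3\M(x,y)$ and $s^3\M(x,s)\lesssim y^3\M(x,y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Up to a constant, $G(w)=2\pi i\sum\hat\mu(k)e^{ik\cdot w}$, summed over the nonzero $k\in\Z^d$ with nonnegative entries. Let $\chi$ be smooth and homogeneous of degree $0$ on $\R^d\setminus\{0\}$, equal to $1$ on $[0,\infty)^d$ and to $0$ where $\omega\cdot\one<|\omega|/2$. Put $\hat\kappa(\omega)=\omega_j\omega_l\chi(\omega)e^{-\omega\cdot\one}$. Since the mixed coefficients of $\mu$ vanish,
\[
\partial_j\partial_lG(x+iy\one)=-2\pi i\,y^{-d-2}\int\kappa\Big(\frac{x-x'}{y}\Big)d\mu(x').
\]
In a smooth dyadic decomposition of $\hat\kappa$, the piece with $|\omega|\approx2^p$ contributes at most $C2^{p(d+2)}(1+2^p)^{-d-3}(1+2^p|x|)^{-d-3}$ to $|\kappa(x)|$. Summing over $p\in\Z$ gives $|\kappa(x)|\lesssim(1+|x|)^{-d-2}$, and (i) follows.

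For (ii), take a Schwartz function $\theta\ge0$ on $\R$ with $\theta\ge1$ on $[-1,1]$ and $\hat\theta$ compactly supported. Then
\[
\rho_x([-y,y])\le\int\theta(t/y)\,d\rho_x(t)=y\sum_k\hat\theta(-yk\cdot\one)\hat\mu(k)e^{ik\cdot x}.
\]
On the spectrum of $\mu$ we have $|k|\le|k\cdot\one|$, so a fixed compactly supported cutoff in $yk$ can be inserted in the sum. The sum is therefore the convolution of $\mu$ with a Schwartz kernel at scale $y$, which gives the first bound. Together with \eqref{eq:slice}, that bound yields $\mu(B(x,r))\lesssim r^{d-1}y^3\M(x,y)$ for $r\le y$. Summing over dyadic $r\in[s,y]$ controls the contribution of $B(x,y)$ to $s^3\M(x,s)$. The contribution of the complement is plainly $O(y^3\M(x,y))$.
\end{proof}

\subsection{The Clark Measure Formula}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
For $x\in X$, the functions $G_r(w)=G(x+rw)/r$ form a normal family, because $|G_r(i\one)|\le J(x)$. Every limit $D$ along a sequence $r_k\to0$ satisfies $D(\lambda\one)=J(x)\lambda$. If also $x_k\in X$ and $(x_k-x)/r_k\to v$, then
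\begin{equation}\label{eq:blow}
|D(v+is\one)|\le s\liminf_kJ(x_k),\qquad s>0.
\end{equation}

\noindent\textbf{Step 1: Rectifiability.} Let $x_k\in X_M\setminus\{x\}$ tend to $x$, and take $r_k=|x_k-x|$. By \eqref{eq:blow} with small $s$, no limit direction $v$ is parallel to $\one$. So each $x\in X_M$ has an $l\in\mathbb N$ such that $\dist(x'-x,\R\one)\ge|x'-x|/l$ for all $x'\in X_M$ with $|x'-x|<1/l$. A set of such points with a common $l$ and with diameter less than $1/l$ lies on a Lipschitz graph over $\one^\perp$. Countably many of these sets cover $X$.

\smallskip\noindent\textbf{Step 2: The gradient.} By Lusin's theorem, it is enough to consider a compact subset $K\subset X$ of one such graph on which $J$ is continuous. Let $x$ be a density point of $K$ at which the graph has a tangent hyperplane $H$. For any $r_k\to0$ and $v\in H$, there are $x_k\in K$ with $(x_k-x)/r_k\to v$. Hence every limit $D$ satisfies $|D(v+is\one)|\le J(x)s$.

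On the other hand, $\Im D(v+is\one)/s$ is nonincreasing in $s$ by the Nevanlinna representation. By Harnack's inequality it tends to $J(x)$ as $s\to\infty$. It follows that $D(v+is\one)=iJ(x)s$ for all $v\in H$ and $s>0$. These points form a set of uniqueness, so
\[
D(w)=a\cdot w,\qquad\text{where }a\perp H\text{ and }a\cdot\one=J(x).
\]
The entries of $a$ are nonnegative because $\Im D\ge0$. Since $D$ does not depend on the sequence, $G_r\to D$ locally uniformly. Thus $\nabla G$ has non-tangential limit $a$ at $x$, and the chain rule gives $\zeta_j\partial_j\phi(\zeta)=\alpha a_j$ at $\zeta=\e(x)$.

\smallskip\noindent\textbf{Step 3: The formula.} Let $\sigma_{\alpha,\zeta}$ be the Clark measure of the slice $\lambda\mapsto\phi(\lambda\zeta)$. As in \eqref{eq:slice}, or by \cite[Proposition 2.2]{Calzi},
\[
\sigma_\alpha(A)=\int_{\T^d}\sigma_{\alpha,\zeta}\{\lambda:\lambda\zeta\in A\}\,dm_d(\zeta)
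\]
for Borel sets $A$. Suppose that $A$ has $\sigma$-finite $\Hs^{d-1}$ measure. By Eilenberg's inequality \cite[2.10.25]{Fed}, $A$ meets almost every diagonal circle $\T\zeta$ in a countable set, so only the atoms of $\sigma_{\alpha,\zeta}$ contribute. Regarding $J$ as a function on $E_\alpha$, we get
\[
\sigma_\alpha(A)=\int_{\T^d}\sum_{\xi\in A\cap E_\alpha\cap\T\zeta}\frac{1}{J(\xi)}\,dm_d(\zeta).
\]
The space of diagonal circles has volume $(2\pi)^{d-1}/\sqrt d$. By Step 2, the projection of $E_\alpha$ to this space has Jacobian $J/(\sqrt d\,|\nabla\phi|)$. The area formula now gives
\[
\sigma_\alpha(A)=(2\pi)^{1-d}\int_{A\cap E_\alpha}|\nabla\phi|^{-1}d\Hs^{d-1}.
\]
Since $E_\alpha$ itself has $\sigma$-finite measure, \eqref{eq:formula} holds with $\sigma^c_\alpha=\sigma_\alpha|_{\T^d\setminus E_\alpha}$.
\end{proof}

If $\phi$ is a RIF, almost every slice is a finite Blaschke product. Then almost every $\sigma_{\alpha,\zeta}$ is atomic, and $\sigma_\alpha^c=0$.

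\section{The sets $E_\alpha$}\label{sec:sets}

From now on, $n=d-1$. We split the proof of Theorem \ref{thm:main} into Propositions \ref{prop:nec} and \ref{prop:suff}.

\subsection{Necessity of the Dini Condition}

\begin{proposition}\label{prop:nec}
Let $\Gamma_g\subset\T^d$ be a decreasing graph and write $\gamma(\xi)=(\xi,g(\xi))$. Then almost every $\xi$ with $\gamma(\xi)\in X$ is a Dini point of $g$.
\end{proposition}

\begin{proof}
For almost every such $\xi$, the vector $a$ of Step 2 above is normal to the graph of $g$, so $\partial_du_y(\gamma(\xi))\to a_d>0$ as $y\searrow0$. By Egorov's theorem, it suffices to treat a compact set $F$ with the following properties, for some $M,c_0,\epsilon>0$. The set $K=\gamma(F)$ lies in $X_M$; we have $\partial_du_y\ge c_0$ on $K$ for $y<\epsilon$; and the $\epsilon$-neighborhood of $F$ lies in an open ball $B$ with $\overline B\subset U$. Put $\delta(\xi)=\dist(\xi,F)$.

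\smallskip\noindent\textbf{Part 1.} We first show that
\begin{equation}\label{eq:budget}
\int_F\int_0^\infty\M(\gamma(\xi),y)\,dy\,d\xi<\infty.
\end{equation}
Because $\partial_jg<0$, the map $(\xi,t)\mapsto\gamma(\xi)+t\one$ is bi-Lipschitz on $B\times\R$. Its image $\Omega$ is a neighborhood of $K$, and $\dist(\gamma(\xi)+t\one,K)\approx|t|+\delta(\xi)$. Hence, by \eqref{eq:slice},
\[
\int_\Omega\frac{d\mu(x)}{\dist(x,K)^2}\lesssim\int_B\int_\R\frac{d\rho_{\gamma(\xi)}(t)}{t^2+\delta(\xi)^2}\,d\xi\lesssim M.
\]
Here the inner integral is bounded using \eqref{eq:harnack} when $\delta(\xi)>0$, and using \eqref{eq:rep} when $\delta(\xi)=0$. The left side of \eqref{eq:budget} is a multiple of $\int\int_F|x-\gamma(\xi)|^{-d-1}d\xi\,d\mu(x)$. The inner integral in this expression is $O(\dist(x,K)^{-2})$ on $\Omega$ and $O((1+|x|)^{-d-1})$ off $\Omega$. As $\mu$ is periodic, \eqref{eq:budget} follows.

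\smallskip\noindent\textbf{Part 2.} Let $\xi\in F$ and $y=|\eta|<\epsilon$. The vector $\gamma(\xi+\eta)+\gamma(\xi-\eta)-2\gamma(\xi)$ equals $(0,\Delta^2_\eta g(\xi))$. Expand $u_y$ about $\gamma(\xi)$, and bound the remainder by Lemma \ref{lem:M}(i). This gives
\begin{equation}\label{eq:star}
|\Delta^2_\eta g(\xi)|\lesssim\sum_{\xi'\in\{\xi,\,\xi\pm\eta\}}|u_y(\gamma(\xi'))|+y^2\M(\gamma(\xi),y).
\end{equation}
Multiply by $|\eta|^{-d}$ and integrate over $\xi\in F$ and $|\eta|<\epsilon$. The last term has a finite integral by \eqref{eq:budget}. In each of the others we have $y\ge\delta(\xi')$, so its integral is at most a constant times
\[
\int_B\int_{\delta(\xi')}^\infty|u_y(\gamma(\xi'))|\,\frac{dy}{y^2}\,d\xi'.
\]
If $\xi''\in F$ is nearest to $\xi'$, then \eqref{eq:harnack} gives $|u_y(\gamma(\xi'))|\le|u_y(\gamma(\xi''))|+CM\delta(\xi')$ for $y\ge\delta(\xi')$. By \eqref{eq:real}, the inner integral is $O(M)$. So the integral in \eqref{eq:dini} is integrable over $F$, and hence finite a.e.\ on $F$.
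\end{proof}

\subsection{Constructing Clark Measures}\label{sec:construct}

We first build a measure on $\R^d$ with spectrum in a narrow cone, and afterwards move it to $\T^d$. Write points of $\R^d$ as $(\xi,t)\in\R^n\times\R$, with dual variables $(\omega,\tau)$. For a Lipschitz function $h$ on $\R^n$, let $\lambda_h$ be the image of $d\xi$ under $\xi\mapsto(\xi,h(\xi))$.

Fix an even smooth real function $\theta$ on $\R^d\setminus\{0\}$, homogeneous of degree $0$, with $\theta=0$ for $|\omega|\le|\tau|/2$ and $\theta=1$ for $|\omega|\ge|\tau|$. Let $\hat\kappa$ be the product of $\theta$ with a radial Littlewood--Paley cutoff, so that $\sum_s\hat\kappa(s\,\cdot)=\theta$. Throughout, $s$ runs over the integer powers of $2$. With $\kappa_s=s^{-d}\kappa(\cdot/s)$, define
\[
\mathcal E_s(\xi,t)=|(\kappa_s*\lambda_h)(\xi,h(\xi)+t)|.
\]
These functions measure the failure of $\lambda_h$ to have its spectrum in the cone $|\omega|\le|\tau|$.

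If $L$ is affine with $|\nabla L|\le1/2$, then $\kappa_s*\lambda_L=0$, because $\hat\kappa$ vanishes on the line normal to the graph of $L$. Suppose also that $h$ is $1$-Lipschitz and that $|h-L|(\xi')\le s+|\xi'-\xi|$ for all $\xi'$. Subtracting $\kappa_s*\lambda_L$ and using the mean value theorem, we obtain for every $N$
\begin{equation}\label{eq:error}
\mathcal E_s(\xi,t)\le C_Ns^{-d-1}\int_{\R^n}|h-L|(\xi')\Big(1+\frac{|t|+|\xi'-\xi|}{s}\Big)^{-N}d\xi'.
\end{equation}

The next lemma removes the error without destroying positivity.

\begin{lemma}\label{lem:conv}
Let $A\ge1$. Suppose that a Borel function $f\ge0$ on $\R^n\times\R$ satisfies the following, for all $\xi$, all $\tau$ and all $t\neq0$:
\begin{itemize}
\item[a.] $\sum_s\mathcal E_s(\xi,t)\le f(\xi,t)/2$;
\item[b.] $f(\xi,t')\le Af(\xi,t)$ whenever $|t'|\ge|t|/2$;
\item[c.] $\int f(\xi,t')\,dt'\le1/(2A)$;
\item[d.] the function $\xi\mapsto\int(e^{-i\tau t'}-1)f(\xi,t')\,dt'$ has spectrum in $\{|\omega|\le|\tau|\}$.
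\end{itemize}
Put $W(\xi)=1-\int f(\xi,t)\,dt\ge1/2$. Then there is a positive tempered measure with spectrum in $\{|\omega|\le2|\tau|\}$ that is the sum of $W\lambda_h$ and an absolutely continuous measure.
\end{lemma}

\begin{proof}
By (a) and (c), the series $v=\sum_s\kappa_s*\lambda_h$ converges a.e.\ and as a tempered distribution. The spectrum of $\lambda_h-v$ lies in $\{|\omega|\le|\tau|\}$. For each $\xi$, consider the finite measures
\[
\nu^0_\xi=\delta_{h(\xi)}-v(\xi,t)\,dt,\qquad\nu^1_\xi=W(\xi)\delta_0+f(\xi,t)\,dt
\]
on $\R$. Their Fourier transforms $\hat\nu^j_\xi(\tau)$ are uniformly bounded and continuous in $\tau$. For each fixed $\tau$, the function $\xi\mapsto\hat\nu^j_\xi(\tau)$ has spectrum in $\{|\omega|\le|\tau|\}$. For $j=1$ this is (d). For $j=0$ it follows by testing $\lambda_h-v$ against product functions and using continuity in $\tau$.

The product $\hat\nu^0_\xi(\tau)\hat\nu^1_\xi(\tau)$ therefore has spectrum in $\{|\omega|\le2|\tau|\}$ for each $\tau$. So the measure $\nu=(\nu^0_\xi*\nu^1_\xi)(dt)\,d\xi$ has spectrum in the stated cone. With all convolutions taken in $t$, and with $\xi$ suppressed,
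\[
\nu^0*\nu^1=W\delta_h+\big[f(t-h)-Wv(t)-(v*f)(t)\big]\,dt.
\]
In the integral defining $(f*f)(t)$, one of the two arguments has modulus at least $|t|/2$. Hence (b) and (c) give $f*f\le f$. By (a), both $|v(t)|$ and $|(v*f)(t)|$ are then at most $f(t-h)/2$, and the bracket is nonnegative.
\end{proof}

We return to the original coordinates as follows. Let $b\in\R^n$ have negative entries, and let $0<2c<\min_j|b_j|$. Writing $x=(x',x_d)$, set
\begin{equation}\label{eq:coords}
\xi=cx'+\text{const},\qquad t=x_d-b\cdot x'+\text{const}.
\end{equation}
The frequency $(\omega,\tau)$ becomes $(c\omega-\tau b,\tau)$. So the cone $|\omega|\le2|\tau|$ becomes a closed cone contained in $\{0\}\cup\pm(0,\infty)^d$, and the following lemma applies.

\begin{lemma}\label{lem:torus}
Let $\nu$ be a positive tempered measure on $\R^d$ with spectrum in a closed cone contained in $\{0\}\cup\pm(0,\infty)^d$. Let $\Theta\colon\R^d\to[0,\infty)$ be upper semicontinuous with compact support. Then there is a nonzero positive singular measure $\sigma'$ on $\T^d$, vanishing on sets of $\sigma$-finite $\Hs^{d-1}$ measure, such that $\e_*(\Theta\nu)+\sigma'$ is pluriharmonic.
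\end{lemma}

\begin{proof}
A mixed $k$ lies at distance $\gtrsim|k|$ from the cone. Hence, for $\chi\in C_c^\infty(\R^d)$, the mixed Fourier coefficients of $\e_*(\chi\nu)$ decay rapidly. Choose $\chi_0\in C_c^\infty$ with $\chi_0\ge\Theta$. The function $\chi_0-\Theta$ is nonnegative and lower semicontinuous, so it equals $\sum_{j\ge1}\chi_j$ for some nonnegative $\chi_j\in C_c^\infty$.

Let $\nu_j=\e_*(\chi_j\nu)$. For $j\ge1$, let $p_j\ge0$ be a Fej\'er mean of $\nu_j$, of such high order that the mixed coefficients of $p_jm_d-\nu_j$ have $\ell^1$ norm less than $2^{-j}$. Then
\[
\e_*(\Theta\nu)+\sum_{j\ge1}p_jm_d=\nu_0+\sum_{j\ge1}(p_jm_d-\nu_j)
\]
has absolutely summable mixed coefficients. They are the mixed coefficients of a real continuous function $q$. Add $(C-q)m_d$ to this measure, where $C>\max q$. A positive continuous function is a sum of nonnegative trigonometric polynomials. We have thus found nonnegative trigonometric polynomials $q_j$, with $0<\sum\int q_j\,dm_d<\infty$, for which $\e_*(\Theta\nu)+\sum q_jm_d$ is pluriharmonic.

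Fix a singular probability measure $\varrho$ on $\T$ without atoms. Let $\varrho_N$ be its pullback under $\zeta\mapsto(\zeta_1\cdots\zeta_d)^N$, which is a probability measure on $\T^d$ with spectrum in $\Z N\one$. It is singular, and it is an average of non-atomic measures on the diagonal circles. By Eilenberg's inequality, it vanishes on sets of $\sigma$-finite $\Hs^{d-1}$ measure. If $N_j$ exceeds the degree of $q_j$, then $q_j\varrho_{N_j}$ and $q_jm_d$ have the same mass and the same mixed coefficients. So we can take $\sigma'=\sum q_j\varrho_{N_j}$.
\end{proof}

\subsection{Sufficiency on the Bidisk}
Let $d=2$. Call $E\subseteq\T^2$ \emph{realizable} if some nonzero positive singular pluriharmonic measure has rectifiable part mutually absolutely continuous with $\Hs^1|_E$. By Theorem \ref{thm:formula}, this is equivalent to statement (i) of Theorem \ref{thm:main}. Countable unions of realizable sets are realizable, since we may add the measures with rapidly decreasing weights.

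An \emph{atom} with data $(\xi_j,r_j,c_j)$ is a $C^2$ function $h_j$, supported in $[\xi_j-r_j,\xi_j+r_j]$, with $|h_j''|\le c_j/r_j$. It satisfies $|h_j'|\le c_j$ and $|h_j|\le c_jr_j$. Given a family of atoms, put
\[
S(\xi)=\sum_jc_j\Big(1+\frac{|\xi-\xi_j|}{r_j}\Big)^{-3/2},
\]
and note that $\sum_j|h_j'|\lesssim S$.

\begin{proposition}\label{prop:suff}
Every Dini set in $\T^2$ is realizable.
\end{proposition}

\begin{proof}
Let $F$ be a compact set of Dini points of $g$ with positive measure. By exhaustion, it is enough to find a compact $F'\subseteq F$ of positive measure for which $\Gamma_g(F')$ is realizable. Choose $\beta>0$ with $g'\le-\beta$ on $F$. By Lemma \ref{lem:atoms} below, we can choose $F'$ so that $g$ agrees on $F'$ with an affine function of slope $b\le-\beta/2$ plus a sum of atoms, with $\sup S$ as small as we wish.

Use the coordinates \eqref{eq:coords} with $c=\beta/8$. This multiplies $\sup S$ by $8/\beta$, and the graph over $F'$ becomes part of the graph of $h=\sum_jh_j$, where $\sum c_jr_j<\infty$ and $\sup S$ is still as small as we wish. We will find a function $f$ satisfying the hypotheses of Lemma \ref{lem:conv}. Lemma \ref{lem:torus}, with $\Theta$ the characteristic function of the graph over $F'$, then completes the proof.

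\smallskip\noindent\textbf{Part 1: The error.} Fix $\xi$ and $s$. Let $T_j$ be the first order Taylor polynomial of $h_j$ at $\xi$, and put $L=\sum_{r_j>s}T_j$. Since $\sup S$ is small, the hypotheses for \eqref{eq:error} hold. We take $N=7$ and use
\[
|h-L|\le\sum_{r_j\le s}|h_j|+\sum_{r_j>s}|h_j-T_j|.
\]
Consider the contribution of a single atom to \eqref{eq:error}, and write $D_j=|t|+|\xi-\xi_j|$.

If $s\ge r_j$, the contribution is $O(c_jr_j^2s^{-3}(1+D_j/s)^{-7})$. The sum over these $s$ is $O(c_jr_j^2(r_j+D_j)^{-3})$.

If $s<r_j$, then $|h_j-T_j|(\xi')\le c_j|\xi'-\xi|^2/r_j$, so the contribution is $O(c_jr_j^{-1}(1+|t|/s)^{-3})$. The sum over these $s$ is $O(c_jr_j^{-1/2}|t|^{-1/2})$. When $D_j>4r_j$ we can do better. Either $|t|>D_j/2$, or else $T_j=0$ and $|\xi'-\xi|\ge D_j/4$ on the support of $h_j$. In both cases the contribution is $O(c_jr_j^{-1}(s/D_j)^3)$, and the sum is $O(c_jr_j^2D_j^{-3})$.

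Combining these estimates gives
\begin{equation}\label{eq:total}
\sum_s\mathcal E_s(\xi,t)\lesssim\sum_j\frac{c_jr_j^{3/2}}{|t|^{1/2}(r_j+|\xi-\xi_j|+|t|)^2}.
\end{equation}

\noindent\textbf{Part 2: The majorant.} With $R=(\xi^2+\ell^2)^{1/2}$, define
\[
\Phi(\xi,t)=|t|^{-1/2}\int_1^\infty R^{-5/2}\chi_{\{|t|<R\}}\,\frac{d\ell}{\sqrt\ell}.
\]
Let $P=1+|\xi|+|t|$. The integrand vanishes unless $R\gtrsim P+\ell$, and $|t|<R\approx P$ when $P<\ell<2P$. Therefore
\begin{equation}\label{eq:Phi}
\Phi(\xi,t)\approx|t|^{-1/2}(1+|\xi|+|t|)^{-2},\qquad\int_\R\Phi(\xi,t)\,dt\approx(1+|\xi|)^{-3/2}.
\end{equation}
The substitution $t=Rp$ gives
\[
\int_\R(e^{-i\tau t}-1)\Phi(\xi,t)\,dt=\int_1^\infty\int_{-1}^1\frac{\cos(R\tau p)-1}{R^2}\,\frac{dp}{\sqrt{|p|}}\,\frac{d\ell}{\sqrt\ell}.
\]
The quotient $(\cos(R\tau p)-1)/R^2$ is an entire function of $R^2=\xi^2+\ell^2$. As a function of $\xi$, it is entire of exponential type at most $|\tau|$, and it is bounded by $2/\ell^2$ on $\R$. By the Paley--Wiener theorem, $\Phi$ has property (d) of Lemma \ref{lem:conv}.

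Property (d) is preserved by translations in $\xi$ and by dilations of $\R^2$. Set
\[
f(\xi,t)=C_1\sum_j\frac{c_j}{r_j}\,\Phi\Big(\frac{\xi-\xi_j}{r_j},\frac t{r_j}\Big).
\]
By \eqref{eq:total} and \eqref{eq:Phi}, (a) holds for a large absolute constant $C_1$, and (b) holds with an absolute constant $A$. Also $\int f(\xi,t)\,dt\approx S(\xi)$. This gives (c) once $\sup S$ is small, and it shows that (d) passes to the sum by bounded convergence.
\end{proof}

It remains to supply the decomposition into atoms.

\begin{lemma}\label{lem:atoms}
Let $g$ be a $C^1$ function of one variable, let $F$ be a compact set of Dini points of $g$ with positive measure, and let $\epsilon>0$. Then there is a compact $F'\subseteq F$ of positive measure on which $g=L+\sum_jh_j$. Here $L$ is affine, with slope within $C\epsilon$ of a value of $g'$ on $F$, and the $h_j$ are atoms with $\sum c_jr_j<\infty$ and $\sup_\R S\le C\epsilon$. The constant $C$ is absolute.
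\end{lemma}

\begin{proof}
After shrinking $F$ and multiplying $g$ by a cutoff, we may assume that $g\in C_c^1(\R)$ and
\begin{equation}\label{eq:FD}
\int_F\int_\R|\Delta^2_\eta g(x)|\,\eta^{-2}\,d\eta\,dx<\infty.
\end{equation}
Choose a compact $F_1\subseteq F$ of positive measure such that $|[\xi-2r,\xi+2r]\setminus F|\le r/2$ for all $\xi\in F_1$ and all small $r$. Expand $g$ in a basis of compactly supported $C^2$ wavelets with two vanishing moments \cite{Daub}. Summed by generations, the expansion converges uniformly. Discard the terms whose supporting intervals miss $F_1$, and collect the finitely many remaining terms of large scale in a function $g_0\in C^2$. Then $g=g_0+\sum h_j$ on $F_1$, where the $h_j$ are atoms with $r_j$ small.

\smallskip\noindent\textbf{Step 1: $\sum c_jr_j<\infty$.} Let $\psi$ be the wavelet belonging to $h_j$, with $\|\psi\|_\infty=1$, and put $r=2r_j$. Then $c_jr_j\approx r^{-1}|\int g\psi|$. Move a point of $F_1$ in the supporting interval to the origin, so that $\psi$ is supported in $[-r,r]$. Write $\psi=\Psi''$ with $\Psi$ supported in $[-r,r]$, and let $\chi$ be a smooth bump at scale $r$, supported in $[-r,r]$, with integral $1$. Define
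\begin{align*}
Z(a,b,v)&=\psi(a)\chi(b)\chi(v)-\Psi(a)\chi'(b)\chi'(v),\\
\Lambda(a,b,v)&=g(a)+g(b+v-a)-g(b)-g(v).
\end{align*}
Then $|Z|\lesssim r^{-2}$. The function $Z$ annihilates $g(b)$ and $g(v)$. It also annihilates $g(b+v-a)$, because $\partial_a^2$ and $\partial_b\partial_v$ agree on that function in the sense of distributions. Hence $\int g\psi=\iiint Z\Lambda$.

Put $p=v-a$, $x'=x+p/2$ and $\Delta(x;a)=g(a)+g(2x-a)-2g(x)$. For every $x$,
\[
\Lambda(a,b,v)=\Delta(x';b+p)-\Delta(x;b)-\Delta(x';a+p)+\Delta(x;a).
\]
For $a,b,v\in[-r,r]$, the set of $x\in[-r,r]$ with $x,x'\in F$ has measure at least $r$. Average over this set, and then integrate in $a,b,v$. Each of the four terms is a second difference centered at a point of $F$, so a linear change of variables in each gives
\[
c_jr_j\lesssim r^{-2}\int_{F\cap[-2r,2r]}\int_{|\eta|\le5r}|\Delta^2_\eta g(x)|\,d\eta\,dx.
\]
The intervals belonging to one generation have bounded overlap, and the sum of $r^{-2}$ over the generations with $5r\ge|\eta|$ is $O(\eta^{-2})$. So \eqref{eq:FD} proves the claim.

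\smallskip\noindent\textbf{Step 2: Making $S$ small.} By Step 1, $S\in L^1(\R)$. By Egorov's theorem, after moving finitely many more atoms into $g_0$, we have $S\le\epsilon$ on a compact set $F_2\subseteq F_1$ of positive measure. Discard the atoms whose intervals miss $F_2$. If $\xi\in\R$ and $\xi^*\in F_2$ is nearest to $\xi$, every remaining atom satisfies $|\xi^*-\xi_j|\le2|\xi-\xi_j|+r_j$. Hence $S(\xi)\le2^{3/2}S(\xi^*)\le2^{3/2}\epsilon$.

Finally, let $\xi_0$ be a density point of $F_2$, and let $L$ be the tangent line of $g_0$ at $\xi_0$. The sum $\sum h_j$ is $C\epsilon$-Lipschitz, so $|L'-g'(\xi_0)|\le C\epsilon$. On a small interval around $\xi_0$, the function $g_0-L$ agrees with a single atom having $c_j\le\epsilon$. Let $F'$ be the part of $F_2$ in that interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Coordinate circles are realizable, by the measures $\delta_\tau\otimes m$ and $m\otimes\delta_\tau$. So (iii) implies (i) by Proposition \ref{prop:suff}, and (i) clearly implies (ii).

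Assume (ii). By Theorem \ref{thm:formula} and \cite[3.2.29]{Fed}, countably many $C^1$ arcs cover almost all of $E_\alpha$. The part of $E_\alpha$ on which $\partial_1\phi$ and $\partial_2\phi$ are both nonzero has tangents of negative slope. Up to a null set, it is covered by countably many decreasing graphs, and by Proposition \ref{prop:nec} it is a countable union of Dini sets.

By symmetry, it remains to consider the part $V$ on which $\partial_2\phi=0$. Its tangents are vertical, so the area formula gives $V\subseteq N\times\T$ for some Borel set $N$ with $m(N)=0$, after removing a null set from $V$. For $k\ge1$, the image of $\zeta_2^k\sigma_\alpha$ under the first coordinate projection has vanishing Fourier coefficients at all positive integers. By the F.\ and M.\ Riesz theorem, it is absolutely continuous. Taking conjugates as well, we see that $\int_{N'\times\T}\zeta_2^k\,d\sigma_\alpha=0$ for all Borel $N'\subseteq N$ and $k\ne0$. In other words,
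\[
\sigma_\alpha|_{N\times\T}=\varsigma\otimes m
\]
for a measure $\varsigma$ on $N$. Since $V$ has $\sigma$-finite length, only countably many circles $\{\tau\}\times\T$ meet it in positive length. The rest of $V$ is therefore $\sigma_\alpha$-null, and so it is $\Hs^1$-null by \eqref{eq:formula}. On each of these circles, $\sigma_\alpha$ is a positive multiple of $m$. By \eqref{eq:formula} again, almost all of the circle lies in $E_\alpha$. This proves (iii).
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Weights}

\begin{proof}[Proof of Theorem \ref{thm:higher}(ii)]
Let $\mathbf n$ be the unit normal to $\Gamma_g$ with positive entries. Almost everywhere on $\Gamma_g\cap E_\alpha$ we have $1/|\nabla\phi|=(\mathbf n\cdot\one)/J$. The sets $X_M$ are closed, so $1/J$, extended by zero off $E_\alpha$, is upper semicontinuous. This proves necessity.

For sufficiency, a continuous partition of unity reduces us to a weight supported near one point of $\Gamma_g$. Use the coordinates \eqref{eq:coords} centered at that point, with $b$ the gradient of $g$ there. The hypersurface becomes the graph of a function $h_0$ with $h_0(0)=0$ and $\nabla h_0(0)=0$. Let $\chi$ be a smooth cutoff equal to $1$ near $0$. Dilations preserve cones, so we may replace $h_0$ by $h(\xi)=\chi(\xi)h_0(r\xi)/r$. Let $\varpi$ be the modulus of continuity of $\nabla h$. As $r\to0$, the quantities $\|h\|_{C^1}$ and $\sum_{s\le1}\varpi(s)$ tend to $0$.

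Apply \eqref{eq:error}, with $L$ the tangent plane of $h$ at $\xi$ when $s\le1$, and with $L=0$ when $s>1$. Using $\varpi(p)\le(1+p/s)\varpi(s)$, we find
\[
\mathcal E_s(\xi,t)\lesssim\frac{\epsilon_s}{s}\Big(1+\frac{|t|}s\Big)^{-2},\qquad
\epsilon_s=\begin{cases}\varpi(s),&s\le1,\\ \|h\|_{L^1}s^{-d},&s>1.\end{cases}
\]
Let $f$ be a large fixed multiple of the sum of these bounds over $s$. Then (a) and (b) of Lemma \ref{lem:conv} hold with $A=4$, and (c) holds for small $r$. Property (d) is trivial, since $f$ does not depend on $\xi$. For the same reason, $W$ is constant.

Near our point, the resulting measure $\nu$ restricts to $\Gamma_g$ as a positive continuous multiple of surface measure. So the prescribed measure has the form $\e_*(\Theta\nu)$, with $\Theta$ upper semicontinuous and supported on the graph. Lemma \ref{lem:torus} extends it to a positive singular pluriharmonic measure with no further rectifiable part.
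\end{proof}

\subsection{Moduli of Continuity}

\begin{proof}[Proof of Corollary \ref{cor:log}]
The first statement follows from Theorem \ref{thm:formula} and Propositions \ref{prop:nec} and \ref{prop:suff}. The last is Example \ref{ex:log} below.

Let $a>1/2$. After multiplying by a cutoff, we may assume that $g$ has compact support. For $s\le1/2$, Plancherel's theorem gives
\[
\int_0^s\|\Delta^2_\eta g\|_2^2\,\frac{d\eta}{\eta^3}\approx\int_\R|\widehat{g'}(\omega)|^2\min(1,s^2\omega^2)\,d\omega\approx\frac1s\int_0^s\|g'(\cdot+\eta)-g'\|_2^2\,d\eta\lesssim\Big(\log\frac1s\Big)^{-2a}.
\]
By the Cauchy--Schwarz inequality, $\int_{s^2}^s\|\Delta^2_\eta g\|_2\,\eta^{-2}d\eta\lesssim(\log\frac1s)^{1/2-a}$. These bounds are summable over $s=2^{-2^j}$, $j\ge0$. Hence almost every point is a Dini point.
\end{proof}

\section{Examples}

Our first example shows that the exponent $1/2$ in Corollary \ref{cor:log} is sharp. It is built from the classical Riesz products with imaginary coefficients; see \cite[Chapter V]{Zyg}.

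\begin{example}\label{ex:log}
For $j\ge1$ and $2^j\le k<2^{j+1}$, put $\epsilon_j=2^{-j/2}$ and
\[
P_k(\xi)=\prod_{2^j\le l<k}(1+i\epsilon_j\cos4^l\xi),\qquad h_k(\xi)=\epsilon_j^2\,4^{-k}P_k(\xi)\sin4^k\xi.
\]
Then $1\le|P_k|\le e^{1/2}$ and $|P_k'|\lesssim\epsilon_j4^k$. Within one block of indices $k$, the sum of the terms $i\epsilon_jP_k\cos4^k\xi$ telescopes and is bounded. Hence $\sum_{2^j\le k<2^{j+1}}h_k'$ is $O(\epsilon_j)$. This sum is a trigonometric polynomial of degree at most $4^{2^{j+1}}$. By Bernstein's inequality, $h=\sum h_k$ is $C^1$ and
\[
|h'(\xi+t)-h'(\xi)|\lesssim\sum_j\epsilon_j\min(1,4^{2^{j+1}}t)\lesssim\Big(\log\frac1t\Big)^{-1/2},\qquad0<t<\tfrac12.
\]

The spectrum of $h_k$ lies in $\pm4^k[\frac23,\frac43]$. Take an even Schwartz function $\psi$ with $\hat\psi=1$ on $\pm[\frac23,\frac43]$ and $\hat\psi=0$ off $\pm[\frac12,2]$. Then $h_k(\xi)=\frac12\int\Delta^2_\eta h(\xi)\,4^k\psi(4^k\eta)\,d\eta$, and so
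\[
\int_\R|\Delta^2_\eta h(\xi)|\,\frac{d\eta}{\eta^2}\gtrsim\sum_k4^k|h_k(\xi)|\gtrsim\sum_{k\ge2}\frac{\sin^24^k\xi}{k}.
\]
The last series diverges a.e., since $\int_A\sin^24^k\xi\,d\xi\to|A|/2$ for every bounded measurable set $A$. A point of divergence is a Dini point of $\Re(e^{i\vartheta}h)$ for at most one $\vartheta\in[0,\pi)$. By Fubini's theorem, there is a $\vartheta$ for which the Dini points of $\Re(e^{i\vartheta}h)$ have measure zero.

For small $c>0$, the function $g(\xi)=-\xi+c\Re(e^{i\vartheta}h(\xi))$ has $g'<0$, and its graph is a closed $C^1$ curve in $\T^2$. By Theorem \ref{thm:formula} and Proposition \ref{prop:nec}, this curve is null for every positive pluriharmonic measure. \hfill$\blacklozenge$
\end{example}

The proof of Lemma \ref{lem:atoms} used the integrability of $(1+|\xi|)^{-3/2}$, which fails on $\R^n$ for $n\ge2$. Our second example shows that the result itself fails there, and proves Theorem \ref{thm:higher}(iii).

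\begin{example}\label{ex:higher}
Let $n=d-1\ge2$. For $k\ge3$, put $c_k=(\log k)^{-1/2}$, and choose negative powers of two $r_k<R_k$ with
\[
R_{k+1}\le r_k/k,\qquad(r_k/R_k)^n\approx1/(k\log k).
\]
In each half-open dyadic cube of side $R_k$ in $[0,1)^n$, mark one dyadic subcube of side $r_k$. Let $A_k$ be the union of these marked cubes. The sets $A_k$ are independent and $\sum|A_k|=\infty$, so almost every point of $[0,1)^n$ lies in infinitely many of them. On the other hand, $\sum c_k|A_k|<\infty$. So $\sum c_k\chi_{A_k}$ converges uniformly on a compact set $F\subset[0,1)^n$ of positive measure.

Fix a nonzero $\psi\in C_c^\infty((0,1)^n)$. On each marked cube $Q$ of side $r_k$ that meets $F$, place a copy of $c_kr_k\psi(\cdot/r_k)$, and let $h$ be the sum of these bumps. In any finite nested chain of such cubes, the smallest contains a point of $F$. Hence the series of gradients converges uniformly and $h\in C^1$. By scaling,
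\[
\iint|\Delta^2_\eta h(\xi)|\,|\eta|^{-d}\,d\eta\,d\xi\lesssim\sum_kc_k|A_k|<\infty.
\]
Put $g(\xi)=h(\xi)-C(\xi_1+\dots+\xi_n)$ on $(-1,2)^n$, with $C$ large. Then $\Gamma_g(F)$ is a Dini set, up to a null set.

Suppose that a Clark measure charges $\Gamma_g(F)$. By Theorem \ref{thm:formula} and the proof of Proposition \ref{prop:nec}, there is a compact $F_0\subseteq F$ of positive measure, with $\gamma(F_0)\subset X$, on which \eqref{eq:budget} and \eqref{eq:star} hold. Let $\xi\in F_0$ and $s\approx r_k$. By \eqref{eq:real},
\[
|u_s(\gamma(\xi))|\lesssim r_k\int_\R\min\Big(\frac{|t|}{r_k},\frac{r_k}{|t|}\Big)\frac{d\rho_{\gamma(\xi)}(t)}{t^2}.
\]
Outside the range $c_kr_k\le|t|\le r_k/c_k$, the minimum divided by $c_k$ is at most $1$, and it tends to $0$ for each $t\ne0$. By \eqref{eq:rep} and dominated convergence, this part contributes $o(c_kr_k)$. By Egorov's theorem, the estimate is uniform on a compact set $F_1\subseteq F_0$ of positive measure. Bounding the remaining range by Lemma \ref{lem:M}(ii), we get
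\begin{equation}\label{eq:split}
|u_s(\gamma(\xi))|\lesssim o(c_kr_k)+\frac{y^3\M(\gamma(\xi),y)}{c_kr_k},\qquad\xi\in F_1,\ y\ge r_k/c_k.
\end{equation}

Choose a compact $F_2\subseteq F_1$ of positive measure on which the density of $F_1$ in small balls tends uniformly to $1$. Let $k$ be large, and let $Q$ be a marked cube of side $r_k$ containing a point $\xi_Q\in F_2$. Then $|Q\setminus F_1|=o(|Q|)$. So we can choose $\xi$ and $\eta$, with $\xi,\xi\pm\eta\in Q\cap F_1$ and $|\eta|\approx r_k$, at which the bump on $Q$ has second difference $\gtrsim c_kr_k$ in modulus. The bumps of other generations contribute
\[
O\Big(\sum_{l<k}r_k^2/r_l+\sum_{l>k}r_l\Big)=O(r_k/k).
\]
Thus $|\Delta^2_\eta g(\xi)|\gtrsim c_kr_k$. Now \eqref{eq:star}, \eqref{eq:split} and Lemma \ref{lem:M}(ii) give
\[
\M(\gamma(\xi'),y)\gtrsim c_k^2r_k^2y^{-3}\qquad\text{for }|\xi'-\xi_Q|\le y,\quad r_k/c_k\le y\le R_k.
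\]
Integrate over this region, with $\xi'$ restricted to $F_0$. Since $n\ge2$, the result is at least a constant times
\[
c_k^2r_k^2\int_{r_k/c_k}^{R_k}y^{n-3}\,dy\ge c_k^2r_k^n\log\frac{c_kR_k}{r_k}\gtrsim|Q|.
\]
These regions have bounded overlap for fixed $k$, and they are disjoint for different $k$. So \eqref{eq:budget} implies $\sum_k|A_k\cap F_2|<\infty$. This is impossible, because almost every point of $F_2$ lies in infinitely many $A_k$. \hfill$\blacklozenge$
\end{example}

\end{document}
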